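# Sharp spectrum-dependent error bounds for Krylov approximation of generalized matrix functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Casulli and Simunec bounded the error of rational Krylov approximations to $f^\diamond(A)b$ by the error of best uniform approximation of $f$ on the whole interval spanned by the singular values. We show that, for every $f$, the interval can be replaced by the nonzero singular values and one additional point. The constant after $k$ steps is $\frac2\pi\ln k+O(1)$, and this is sharp. For functions of Stieltjes type, under a sign condition on the poles, we also find the exact worst-case ratio of the error to the smallest error attainable in the Krylov space. For the Golub–Kahan approximation of the polar factor this ratio is at most $\sqrt2$, which is best possible. The best previous bound grows linearly with the condition number.

## 1. Setting and previous results

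Arithmetic is exact and norms are Euclidean. Let $A=\sum_{i=1}^r\sigma_iu_iv_i^T\in\mathbb R^{m\times n}$ be a singular value decomposition, with $\sigma_1\ge\dots\ge\sigma_r>0$, and put $\Sigma=\{\sigma_1,\dots,\sigma_r\}$. Complete the $v_i$ to an orthonormal basis and set $\sigma_i=0$ for $r<i\le n$. For $f:(0,\infty)\to\mathbb R$, extended by $f(0)=0$, the generalized matrix function is
$$f^\diamond(A)=\sum_{i=1}^r f(\sigma_i)u_iv_i^T .$$
We write $M=A^TA$ and $g(x)=f(\sqrt x)/\sqrt x$.

Let $\Pi_{k-1}$ be the real polynomials of degree less than $k$. Fix $q\in\Pi_{k-1}$ with no zero in $[\sigma_n^2,\sigma_1^2]$; its zeros are the finite poles of the method. Let the columns of $Q$ be an orthonormal basis of
$$\mathcal Q=\{p(M)q(M)^{-1}b:\ p\in\Pi_{k-1}\},$$
and let $AQ=PB$ be a thin QR factorization. The approximation of Casulli and Simunec [5] is
$$y_k=Pf^\diamond(B)Q^Tb .$$
For $q=1$ this is the Golub–Kahan method of Arrigo, Benzi and Fenu [2].

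We assume that the measure $\mu=\sum_{i=1}^n(v_i^Tb)^2\delta_{\sigma_i^2}$ has at least $k+1$ atoms. Otherwise $\mathcal Q$ is invariant and the method is exact. Define
$$\mathrm{err}=\|f^\diamond(A)b-y_k\|,\qquad \mathrm{opt}=\min_{y\in A\mathcal Q}\|f^\diamond(A)b-y\|,$$
$$\mathcal R=\Big\{\frac{z\,p(z^2)}{q(z^2)}:p\in\Pi_{k-1}\Big\},\qquad E(K)=\inf_{R\in\mathcal R}\ \sup_{z\in K}|f(z)-R(z)| .$$
Clearly $\mathrm{opt}\le\|b\|E(\Sigma)$.

**Arbitrary functions.** The main error bound of [5, Theorems 6.3 and 6.7] is
$$\mathrm{err}\le2\|b\|\,E([\sigma_n,\sigma_1]).\tag{1}$$
Its analogue for ordinary matrix functions remains the standard bound for arbitrary $f$; see [1, 7]. It ignores clusters and gaps. If $A$ has a kernel, it requires approximation on all of $[0,\sigma_1]$. The classical proof allows the interval to be replaced by a set containing the spectrum and *all* the Ritz values; compare [6].

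Finer results need structure in $f$. Examples are the asymptotic bounds of Beckermann and Güttel [3], the integral bounds of Chen, Greenbaum, Musco and Musco [6] and Simunec [14], and the bounds of Amsel et al. [1] for certain rational functions and for $x^{\pm1/2}$.

**Stieltjes functions.** A Stieltjes function has the form $g(x)=\int_{[0,\infty)}(x+t)^{-1}d\nu(t)$ with $\nu\ge0$. Schweitzer [13] proved that the Lanczos method is nearly optimal for these functions. The best known result is due to Chen and Persson [7]. Applied to $g(M)b$ in the $M$-norm, it says that if $q=1$, $\sigma_n>0$, and $g(x)$ or $g(x)/x$ is Stieltjes, then
$$\mathrm{err}\le\tfrac12(\kappa+\kappa^{-1})\,\mathrm{opt},\qquad\kappa=\sigma_1/\sigma_n.\tag{2}$$
They show that this constant is optimal over the whole class, using $g(x)=1/(x+t)$ with $t\to\infty$. This does not determine the constant for a given function, and rational Krylov spaces are not covered.

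## 2. New results

### Arbitrary functions and poles

Let $\eta_1<\dots<\eta_k$ be the singular values of $B$, and put
$$\gamma_D=\frac1D\sum_{l=1}^D\csc\frac{(2l-1)\pi}{2D}.$$

**Theorem 1.** Let $f$ be arbitrary, let $\Sigma\subseteq K\subseteq[\sigma_n,\sigma_1]$, and let $d$ be the number of $\eta_j$ outside $K$. Then
$$\mathrm{err}\le c_d\,\|b\|\max_{1\le j\le k}E(K\cup\{\eta_j\}),\tag{3}$$
where $c_0=c_1=2$ and, for $d\ge2$,
$$c_d=1+\sqrt{1+\gamma_{d-1}^2}\ \le\ 1+\sqrt2+\frac2\pi\ln(d-1).$$
The number $d$ is at most $k$, and at most the number of connected components of $[\sigma_n,\sigma_1]\setminus K$.

For no $d\ge2$ can $c_d$ be replaced by a number smaller than $\frac2\pi(\ln d-1)$, even when $q=1$.

Taking $K=[\sigma_n,\sigma_1]$ gives exactly (1). Taking $K=\Sigma$ gives the a priori bound
$$\boxed{\ \mathrm{err}\le\Big(1+\sqrt2+\frac2\pi\ln k\Big)\|b\|\sup_{\eta\in[\sigma_n,\sigma_1]}E(\Sigma\cup\{\eta\}).\ }$$

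For $d\le1$, (3) is the classical argument. The new point is that one extra point suffices however many Ritz values lie in gaps of $K$. For $K=\Sigma$ there are typically $k$ of them, as many as the dimension of $\mathcal R$.

For example, let $f$ be Lipschitz, and suppose $\sigma_1,\dots,\sigma_n$ lie within $\varepsilon$ of $k-1\ge2$ fixed positive points. The interpolants from $\mathcal R$ at these points and $\eta$ have coefficients bounded uniformly in $\eta$, because at most two nodes can be close. Hence $\mathrm{err}=O(\varepsilon)\|b\|$, uniformly in $n$ and $b$. The right side of (1) does not in general tend to zero with $\varepsilon$.

For matrices with a kernel, one can take $K=[\sigma_r,\sigma_1]$ and keep the constant 2. This has the following consequence.

**Corollary 2.** Let $f(z)=z^\beta$ with $0<\beta<1$, and let $A$ have any shape and rank. Suppose $p\in\Pi_{k-1}$ satisfies

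- $|p|\ge|q|$ and $p\neq0$ on $(-\infty,0]$;
- $|p|\le|q|$ and $q\ne0$ on $[0,\sigma_1^2]$.

Put $Z=\max_{[\sigma_r^2,\sigma_1^2]}|p/q|$. Then $\mathrm{err}\le2\|b\|(\sigma_1Z)^\beta$. In particular, for $q=1$,
$$\mathrm{err}\le2\|b\|(2\sigma_1)^\beta\Big(\frac{\sigma_1-\sigma_r}{\sigma_1+\sigma_r}\Big)^{\beta(k-1)}.$$

For negative poles one may take $p(x)=q(-x)$. When $q=1$ and $\sigma_n=0$, the bound (1) cannot decay geometrically, since the odd extension of $z^\beta$ is not analytic at $0$.

### The exact near-optimality constant

Fix $0<\ell<L$, put $\kappa=\sqrt{L/\ell}$, and let $q$ have no zero in $[\ell,L]$. Let $C=C(f,q,k,\ell,L)$ be the least constant such that
$$\mathrm{err}\le C\,\mathrm{opt}$$
for all $b$ and all $A$, of any size, with the spectrum of $A^TA$ in $[\ell,L]$. We consider functions
$$g(x)=c\pm\int_{[0,\infty)}\Big(\frac1{x+t}-\frac1{1+t}\Big)d\nu(t),\qquad \nu\ge0,\quad\int\frac{d\nu(t)}{(1+t)^2}<\infty .\tag{4}$$
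This class contains that of [7]. It covers $f(z)=z^\beta$ for $-1\le\beta<3$, and $f(z)=z\ln z$.

**Theorem 3.** Let $g$ satisfy (4). Suppose that $q(-t)$ does not change sign on the support of $\nu$, and that $d\rho(t)=|q(-t)|(L+t)^{-k}d\nu(t)$ is not the zero measure. Then
$$C^2=1+\max_{\ell\le\lambda\le\theta\le L}\frac{(L-\theta)(\theta-\lambda)}{L\lambda}\,\Gamma(\lambda,\theta)^2,\tag{5}$$
where
$$\Gamma(\lambda,\theta)=\int\frac{t\,d\rho(t)}{(\lambda+t)(\theta+t)}\bigg/\int\frac{d\rho(t)}{\lambda+t}.$$
In particular, $C<\frac12(\kappa+\kappa^{-1})$.

The sign condition holds whenever every negative pole has even multiplicity. This includes the polynomial and extended Krylov methods, conjugate pairs of poles, and shift-and-invert at odd $k$. The condition cannot be dropped (Section 7).

**Corollary 4.** Let $q=1$ and let $g\neq0$ be a Stieltjes function.

**(a)** With $\Lambda=\max\{f(z)/f(s):\sqrt\ell\le s\le z\le\sqrt L\}$,
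$$C^2\le1+(1-\kappa^{-1})^2\Lambda^2 .$$
Thus $C<\sqrt2$ whenever $f$ is nonincreasing.

**(b)** For every $k$,
$$\sup_{0<\ell<L}C^2=1+\sup_{0<s<z}\frac{\big(zf(z)-sf(s)\big)^2}{(z^2-s^2)f(s)^2}.$$
This is finite if and only if $\sup_{s<z}f(z)/f(s)<\infty$.

**(c)** For $f(z)=z^\beta$ with $0<\beta<1$ and fixed $k$, $C$ has exact order $\kappa^\beta$ as $\kappa\to\infty$.

For $f\equiv1$ we have $g(x)=x^{-1/2}$, and $f^\diamond(A)$ is the polar factor of $A$. If $A$ is symmetric, it is the matrix sign function. So for every $A$ of full column rank, every $b$ and every $k$, the Golub–Kahan approximation satisfies
$$\boxed{\ \mathrm{err}\le\sqrt2\,\mathrm{opt}\le\sqrt2\,\|b\|\,E(\Sigma).\ }$$
By (b), the constant in the first inequality is best possible for every $k$. This improves both the constant and the set in (1), and removes the condition number from (2).

## 3. The polynomial model

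The material in this section is standard; see [10].

Put $d\omega=d\mu/q^2$ and $\varphi=qg$. Let $\chi$ be the monic orthogonal polynomial of degree $k$ for $\omega$. Its zeros $\theta_1<\dots<\theta_k$ are simple and lie in the interior of the convex hull of the support of $\omega$. In particular they are positive.

There is an atom of $\omega$ strictly between any two consecutive zeros. Otherwise $\chi^2/((x-\theta_j)(x-\theta_{j+1}))$ would have positive integral, contradicting orthogonality.

The map $p\mapsto p(M)q(M)^{-1}b$ is an isometry from $\Pi_{k-1}\subset L^2(\omega)$ onto $\mathcal Q$. Under it, the compression $B^TB=Q^TMQ$ becomes $p\mapsto xp\bmod\chi$. This operator has eigenvalues $\theta_j$ and eigenvectors $\chi_j=\chi/(x-\theta_j)$.

Hence $\eta_j=\sqrt{\theta_j}$. For suitable constants $\xi_j>0$, the vectors
$$\hat v_j=\xi_j\,\chi_j(M)q(M)^{-1}b,\qquad\hat u_j=A\hat v_j/\eta_j\tag{6}$$
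form two orthonormal systems, and
$$y_k=\sum_{j=1}^kf(\eta_j)(\hat v_j^Tb)\,\hat u_j=A\sum_{j=1}^kg(\theta_j)(\hat v_j^Tb)\,\hat v_j.\tag{7}$$

The vector $b$ corresponds to the polynomial $q$, and the $\chi_j$ are multiples of the Lagrange basis at the $\theta_j$. Therefore
$$y_k=A\,p_*(M)q(M)^{-1}b,$$
where $p_*\in\Pi_{k-1}$ interpolates $\varphi$ at $\theta_1,\dots,\theta_k$. In particular, the method is exact for $f\in\mathcal R$.

## 4. Proofs of Theorem 1 and Corollary 2

We use a different approximant to $f$ along each Ritz vector. The following lemma controls the cost of doing so.

**Lemma 5.** Let $J$ be a set of $D\ge1$ indices $j$ with $\eta_j\notin\Sigma$. Let $W=(u_i^T\hat u_j)_{i\le r,\,j\in J}$, and let $|W|$ be its entrywise absolute value. Then
$$\big\||W|\big\|\le\gamma_D\le1+\frac2\pi\ln D .$$

*Proof.* Both systems are orthonormal, so $\|W\|\le1$. By (6),
$$W_{ij}=\frac{\sigma_i\,\chi(\sigma_i^2)\,v_i^Tb}{q(\sigma_i^2)}\cdot\frac1{\sigma_i^2-\eta_j^2}\cdot\frac{\xi_j}{\eta_j}.$$
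So, up to the signs of its rows, $|W|$ is the matrix with entries $\operatorname{sgn}(\sigma_i-\eta_j)W_{ij}$.

Relabel $J$ as $1,\dots,D$ in increasing order. Let $N_i\in\{0,\dots,D\}$ be the number of $j\in J$ with $\eta_j<\sigma_i$. Define $S:\mathbb Z\to\{\pm1\}$ by $S(N)=1$ for $0\le N<D$ and $S(N+D)=-S(N)$. Since $-D\le N_i-j<D$,
$$\operatorname{sgn}(\sigma_i-\eta_j)=S(N_i-j).$$

We expand $S$ in a finite Fourier series, as in Mathias's treatment of triangular truncation [11]. With $\zeta_l=\exp(\mathrm i\pi(2l-1)/D)$,
$$S(N)=\sum_{l=1}^Da_l\zeta_l^N,\qquad a_l=\frac1D\sum_{N=0}^{D-1}\zeta_l^{-N}=\frac2{D(1-\zeta_l^{-1})}.$$
Thus, up to row signs,
$$|W|=\sum_la_l\operatorname{diag}(\zeta_l^{N_i})\,W\operatorname{diag}(\zeta_l^{-j}).$$
The diagonal factors are unitary, so the norm is at most $\sum_l|a_l|=\gamma_D$.

Finally, the identity $\csc x=\cot(x/2)-\cot x$ gives $\gamma_D=\frac1D\sum_l\cot\frac{(2l-1)\pi}{4D}$. This is the Lebesgue constant of the $D$ Chebyshev zeros, which is at most $1+\frac2\pi\ln D$ [12, §1.3]. ∎

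### The upper bound

By Section 3, a point of $\Sigma$ separates any two consecutive $\eta_j$. This proves the assertion about the number $d$.

Let $\mathcal E>\max_jE(K\cup\{\eta_j\})$. Let $J$ be the set $\{j:\eta_j\notin K\}$ with one element removed if it is nonempty. Choose functions in $f-\mathcal R$ as follows.

- Choose $e_0$ with $|e_0|\le\mathcal E$ on $K$ and at every $\eta_j$ with $j\notin J$. This is possible because at most one of these points is outside $K$.
- For $j\in J$, choose $e_j$ with $|e_j|\le\mathcal E$ on $K\cup\{\eta_j\}$.
- For $j\notin J$, put $e_j=e_0$.

By (7) and exactness on $\mathcal R$, every $e\in f-\mathcal R$ satisfies
$$f^\diamond(A)b-y_k=e^\diamond(A)b-\sum_{j=1}^ke(\eta_j)(\hat v_j^Tb)\hat u_j.\tag{8}$$
Let $P_0=I-\sum_{j\in J}\hat u_j\hat u_j^T$. Apply $P_0$ to (8) with $e=e_0$. For each $j\in J$, apply $\hat u_j\hat u_j^T$ to (8) with $e=e_j$. Adding these identities gives $f^\diamond(A)b-y_k=X-Y$, where
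$$X=P_0\,e_0^\diamond(A)b+\sum_{j\in J}\big(\hat u_j^Te_j^\diamond(A)b\big)\hat u_j,\qquad Y=\sum_{j=1}^ke_j(\eta_j)(\hat v_j^Tb)\hat u_j .$$

We have $\|Y\|\le\mathcal E\|b\|$ and $\|P_0e_0^\diamond(A)b\|\le\mathcal E\|b\|$. If $d\le1$, then $J$ is empty and $\mathrm{err}\le2\mathcal E\|b\|$.

If $d\ge2$, then for $j\in J$,
$$|\hat u_j^Te_j^\diamond(A)b|\le\mathcal E\sum_{i=1}^r|W_{ij}|\,|v_i^Tb| .$$
The terms of $X$ are mutually orthogonal, so Lemma 5 gives
$$\|X\|^2\le(1+\gamma_{d-1}^2)\,\mathcal E^2\|b\|^2 .$$
Letting $\mathcal E$ decrease to the maximum proves (3). The stated estimate of $c_d$ follows from $\sqrt{1+\gamma^2}\le\gamma+\sqrt2-1$ for $\gamma\ge1$. ∎

*Remark.* Since $\sum_j\eta_j^2(\hat v_j^Tb)^2=\sum_i\sigma_i^2(v_i^Tb)^2=\|Ab\|^2$, the same proof gives (3) with $\|Ab\|$ in place of $\|b\|$ and $|f(z)-R(z)|/z$, $z>0$, in place of $|f(z)-R(z)|$. This strengthens the second inequality of [5, Theorem 6.7] in the same way.

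### The lower bound

Let $k\ge2$, $q=1$, $h=\pi/(2k)$, and $s_i=\sin(ih)$ for $0\le i\le k$. Take
$$A=[\,0\ \ \operatorname{diag}(s_1,\dots,s_k)\,],\qquad b=k^{-1/2}\big(2^{-1/2},1,\dots,1,2^{-1/2}\big)^T\in\mathbb R^{k+1}.$$
Then $\|b\|=1$, and $\mu$ is the Lobatto rule for the arcsine probability measure on $[0,1]$. This rule is exact up to degree $2k-1$. Hence the $k$-point Gauss rule of $\mu$, which has nodes $\eta_j^2$ and weights $(\hat v_j^Tb)^2$, is the Gauss–Chebyshev rule:
$$\eta_j=\sin\big((j-\tfrac12)h\big),\qquad(\hat v_j^Tb)^2=1/k .$$
With $K=\Sigma$ we have $d=k$.

Put
$$F(\psi)=\frac1k\sum_{l=1}^k\cos(2l-1)\psi=\frac{\sin2k\psi}{2k\sin\psi}.$$
For $1\le i<k$ define
$$R_i(\sin\psi)=F(\psi-ih)-F(\psi+ih)=\frac2k\sum_{l=1}^k\sin\big((2l-1)ih\big)\sin\big((2l-1)\psi\big).$$
Each $R_i$ is an odd polynomial of degree at most $2k-1$, so $R_i\in\mathcal R$. Moreover $R_i(s_{i'})=\delta_{ii'}$ for $1\le i'\le k$.

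Choose $f$ with
$$f=0\ \text{ on }\Sigma,\qquad f(\eta_j)=1+\sum_{i=1}^{k-1}|R_i(\eta_j)| .$$
The approximant $\sum_i\operatorname{sgn}(R_i(\eta_j))R_i$ shows that $E(\Sigma\cup\{\eta_j\})\le1$ for each $j$. On the other hand $f^\diamond(A)=0$, so by (7),
$$\mathrm{err}=\Big(\frac1k\sum_jf(\eta_j)^2\Big)^{1/2}\ge1+\frac1k\sum_{i,j}|R_i(\eta_j)| .$$

Write $a=i+j-\frac12$. The inequalities $\frac2\pi x\le\sin x\le x$ on $[0,\pi/2]$ give
$$|R_i(\eta_j)|\ge\frac1{\pi|j-i-\frac12|}-\frac1{2\min(a,2k-a)}.$$
The sum of the first terms over $i$ and $j$ is at least
$$\frac1\pi\sum_{i=1}^{k-1}\big(\ln(i+1)+\ln(k-i+1)\big)=\frac2\pi\ln k!\ \ge\ \frac{2k}\pi(\ln k-1).$$
There are $2k-2$ values of $a$, and each occurs at most $\min(a,2k-a)$ times. So the subtracted terms sum to at most $k-1$. Therefore $\mathrm{err}\ge\frac2\pi(\ln k-1)$. This completes the proof of Theorem 1. ∎

### Proof of Corollary 2

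Scale so that $\sigma_1=1$, and take $K=[\sigma_r,1]$. Then $d\le1$, so it suffices to show that $E(K\cup\{\eta\})\le Z^\beta$ for $0<\eta\le1$.

Write $g(x)=x^{(\beta-1)/2}=\int(x+t)^{-1}d\nu(t)$ with $\nu\ge0$. Put $s=\max(\eta,Z)\le1$ and $\tilde p(x)=(s^2-x)p(x)$. The function
$$G(x)=\int\Big(1-\frac{\tilde p(x)\,q(-t)}{q(x)\,\tilde p(-t)}\Big)\frac{d\nu(t)}{x+t}$$
belongs to $\Pi_{k-1}/q$, so $zG(z^2)\in\mathcal R$. Since $|q(-t)|\le|p(-t)|$,
$$|g(x)-G(x)|\le\Big|\frac{p(x)}{q(x)}\Big|\int\frac{|s^2-x|\,d\nu(t)}{(x+t)(s^2+t)}=\Big|\frac{p(x)}{q(x)}\Big|\,|g(x)-g(s^2)| .$$
Hence
$$|f(z)-zG(z^2)|\le\Big|\frac{p(z^2)}{q(z^2)}\Big|\,\big|z^\beta-zs^{\beta-1}\big| .$$
On $K$ this is at most $Zs^{\beta-1}\le Z^\beta$. At $z=\eta$ it vanishes if $s=\eta$, and otherwise it is at most $\eta^\beta\le Z^\beta$.

For $q=1$, take for $p$ the Chebyshev polynomial of degree $k-1$ on $[\sigma_r^2,\sigma_1^2]$, normalized by $p(0)=1$. Then $Z\le2\big(\frac{\sigma_1-\sigma_r}{\sigma_1+\sigma_r}\big)^{k-1}$. ∎

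## 5. Proofs of Theorem 3 and Corollary 4

By Section 3,
$$\mathrm{err}^2=\int x(\varphi-p_*)^2d\omega,\qquad\mathrm{opt}^2=\min_{p\in\Pi_{k-1}}\int x(\varphi-p)^2d\omega.\tag{9}$$
Every finitely supported positive measure $\omega$ on $[\ell,L]$ arises from a diagonal $A$ and some $b$. We must maximize the ratio of these two quantities over $\omega$.

We use Chebyshev's association inequality in the following form. Reweighting a probability measure by a bounded positive nondecreasing function cannot decrease the mean of a bounded nondecreasing function. A nonincreasing weight cannot increase it.

### Step 1. It suffices to consider $k+1$ atoms

Delete from $\omega$ any atoms at zeros of $\chi$, and call the result $\omega'$. Consider the nonnegative measures on the support of $\omega'$ that annihilate $\chi,x\chi,\dots,x^{k-1}\chi$. They form a pointed polyhedral cone containing $\omega'$. So $\omega'$ is a finite sum of nonzero measures $\omega_a$ on extreme rays.

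There are $k$ linear equations, so each $\omega_a$ has at most $k+1$ atoms. It cannot have fewer, because $\chi$ does not vanish on its support and Vandermonde matrices are invertible.

Each $\omega_a$ has the same orthogonal polynomial $\chi$, hence the same interpolant $p_*$. The deleted atoms contribute nothing to $\mathrm{err}$. Thus
$$\mathrm{err}^2(\omega)=\sum_a\mathrm{err}^2(\omega_a),\qquad\mathrm{opt}^2(\omega)\ge\sum_a\mathrm{opt}^2(\omega_a).$$
Any bound $\mathrm{err}\le C\,\mathrm{opt}$ valid for $k+1$ atoms is therefore valid in general.

Instances with $k+1$ eigenvalues are used for lower bounds by Greenbaum [9] and in [7], where formulas related to those of the next step appear.

### Step 2. The ratio for $k+1$ atoms

Let $\omega=\sum_{i=0}^km_i\delta_{\lambda_i}$. By Section 3,
$$\lambda_0<\theta_1<\lambda_1<\dots<\theta_k<\lambda_k.\tag{10}$$
Conversely, every configuration (10) occurs. Indeed, the masses
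$$m_i=\Big(\chi(\lambda_i)\prod_{j\ne i}(\lambda_i-\lambda_j)\Big)^{-1}$$
are positive. With them, $\int\chi p\,d\omega$ is the divided difference $p[\lambda_0,\dots,\lambda_k]$, which vanishes for $p\in\Pi_{k-1}$.

Put
$$N=\int\frac{\chi^2}x\,d\omega,\qquad w_i=\frac{m_i\chi(\lambda_i)^2}{N\lambda_i},\qquad h_i=\lambda_i\,\varphi[\lambda_i,\theta_1,\dots,\theta_k].$$
The $w_i$ are positive and sum to 1. Since $\varphi-p_*=\chi\cdot\varphi[x,\theta_1,\dots,\theta_k]$, we get $\mathrm{err}^2=N\sum w_ih_i^2$.

In $L^2(x\,d\omega)$, the orthogonal complement of $\Pi_{k-1}$ is spanned by $\chi/x$, whose squared norm is $N$. Hence
$$\mathrm{opt}^2=\frac1N\Big(\int(\varphi-p_*)\chi\,d\omega\Big)^2=N\Big(\sum w_ih_i\Big)^2 .$$
With $\bar h=\sum w_ih_i$, which is nonzero by Step 3, we obtain
$$\frac{\mathrm{err}^2}{\mathrm{opt}^2}=1+\frac{\sum_iw_i(h_i-\bar h)^2}{\bar h^2}.\tag{11}$$

The weights are constrained. Orthogonality of $\chi$ to $\chi/(x-\theta_1)$ says that
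$$\frac{w_0\lambda_0}{\theta_1-\lambda_0}=\sum_{i\ge1}\frac{w_i\lambda_i}{\lambda_i-\theta_1}.\tag{12}$$
The right side is at least $(1-w_0)L/(L-\theta_1)$. Writing $\lambda=\lambda_0$, we conclude that
$$1-w_0\le\alpha_*(\theta_1),\qquad\text{where}\quad\alpha_*(\theta)=\frac{\lambda(L-\theta)}{\theta(L-\lambda)}.\tag{13}$$

### Step 3. Monotonicity

Put $d\tau=|q(-t)|\,d\nu$. For each $t$, the function $q(x)\big(\frac1{x+t}-\frac1{1+t}\big)$ differs from $q(-t)/(x+t)$ by an element of $\Pi_{k-1}$. By (4) and the sign condition, after replacing $f$ by $-f$ if necessary,
$$\varphi[x_0,\dots,x_k]=\int\frac{d\tau(t)}{\prod_{i=0}^k(x_i+t)}.\tag{14}$$
This is the familiar error representation for Stieltjes functions; compare [8]. It is the only property of $\varphi$ used in the rest of the proof.

For any $\Theta=(\theta_1,\dots,\theta_k)\in[\ell,L]^k$, define
$$h_\Theta(x)=\int\frac x{x+t}\,\frac{d\tau(t)}{\prod_j(\theta_j+t)} .$$
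This function is positive, jointly continuous, and nondecreasing in $x$. In Step 2 we have $h_i=h_\Theta(\lambda_i)$.

*The ratio $h_\Theta(L)/h_\Theta(\lambda)$ is nondecreasing in each $\theta_j$.* Indeed, it equals $L/\lambda$ times the mean of the increasing function $(\lambda+t)/(L+t)$, taken under the probability measure proportional to
$$\frac{d\tau(t)}{(\lambda+t)\prod_j(\theta_j+t)} .$$
Increasing $\theta_j$ to $\theta_j'$ reweights this measure by the increasing function $(\theta_j+t)/(\theta_j'+t)$. Chebyshev's inequality gives the claim.

### Step 4. The upper bound

Let $\Omega=h_\Theta(L)/h_\Theta(\lambda)\ge1$, so that $h_0\le h_i\le\Omega h_0$ for all $i$. Then
$$\bar h=h_0\big(1+\alpha(\Omega-1)\big)\quad\text{for some }\alpha\in[0,1-w_0].$$
Averaging $(\Omega h_0-h_i)(h_i-h_0)\ge0$ gives the Bhatia–Davis inequality [4]:
$$\sum_i w_i(h_i-\bar h)^2\le(\Omega h_0-\bar h)(\bar h-h_0).$$
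So by (11),
$$\frac{\mathrm{err}^2}{\mathrm{opt}^2}-1\le V(\alpha,\Omega):=\frac{\alpha(1-\alpha)(\Omega-1)^2}{\big(1+\alpha(\Omega-1)\big)^2}.$$
The function $V$ is nondecreasing in $\Omega\ge1$.

The function $\alpha_*$ is continuous and $\alpha_*(L)=0$. By (13), there is $\theta\in[\theta_1,L]$ with $\alpha_*(\theta)=\alpha$. Let $\Theta'=(\theta,L,\dots,L)$. Step 3 gives $\Omega\le H_1/H_0$, where
$$H_0=h_{\Theta'}(\lambda)=\int\frac{\lambda(L+t)\,d\rho}{(\lambda+t)(\theta+t)},\qquad H_1=h_{\Theta'}(L)=\int\frac{L\,d\rho}{\theta+t}.$$
Direct calculation gives
$$H_1-H_0=(L-\lambda)\int\frac{t\,d\rho}{(\lambda+t)(\theta+t)},\qquad H_0+\alpha_*(\theta)(H_1-H_0)=\frac{\lambda L}\theta\int\frac{d\rho}{\lambda+t},$$
$$\alpha_*(\theta)\big(1-\alpha_*(\theta)\big)=\frac{\lambda L(L-\theta)(\theta-\lambda)}{\theta^2(L-\lambda)^2}.$$
Consequently
$$V\big(\alpha_*(\theta),H_1/H_0\big)=\frac{(L-\theta)(\theta-\lambda)}{L\lambda}\,\Gamma(\lambda,\theta)^2.\tag{15}$$
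This proves "$\le$" in (5). The maximum in (5) exists because $\Gamma$ is continuous.

### Step 5. The lower bound

Fix $\ell\le\lambda<\theta<L$. In (10) take $\lambda_0=\lambda$ and $\theta_1=\theta$, and let all the other points tend to $L$ from below, preserving their order.

By (12), $1-w_0\to\alpha_*(\theta)$. Also $h_0\to H_0$, and $h_i\to H_1$ for $i\ge1$. By (11), $\mathrm{err}^2/\mathrm{opt}^2-1$ tends to (15). The expression in (5) vanishes when $\theta=\lambda$ or $\theta=L$, so (5) follows.

Finally, $0\le\Gamma<1$, because $\Gamma$ is a mean of $t/(\theta+t)$. Also
$$\frac{(L-\theta)(\theta-\lambda)}{L\lambda}\le\frac{(L-\ell)^2}{4L\ell}.$$
Hence $C<\frac12(\kappa+\kappa^{-1})$. ∎

### Proof of Corollary 4

Here $d\rho=(L+t)^{-k}d\nu$. The weight $(L+t)^{-k}$ is decreasing in $t$ and $t/(\theta+t)$ is increasing. For $\lambda<\theta$, Chebyshev's inequality therefore gives
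$$\Gamma(\lambda,\theta)\le\Gamma_\infty:=\frac1{g(\lambda)}\int\frac{t\,d\nu}{(\lambda+t)(\theta+t)}=\frac{\theta g(\theta)-\lambda g(\lambda)}{(\theta-\lambda)g(\lambda)}.$$
Write $\lambda=s^2$ and $\theta=z^2$.

**(a)** Since $t/(\lambda+t)\le1$, we have $\Gamma_\infty\le g(\theta)/g(\lambda)$. So the expression maximized in (5) is at most
$$\Big(1-\frac\theta L\Big)\Big(1-\frac\lambda\theta\Big)\frac{f(z)^2}{f(s)^2}\le\big(1-\sqrt{\lambda/L}\big)^2\Lambda^2\le(1-\kappa^{-1})^2\Lambda^2 .$$

**(b)** The expression maximized in (5) is also at most
$$\frac{\theta-\lambda}\lambda\,\Gamma_\infty^2=\frac{\big(zf(z)-sf(s)\big)^2}{(z^2-s^2)f(s)^2}.$$
For fixed $\ell=\lambda<\theta$ it tends to this value as $L\to\infty$, by monotone convergence, since $L^kd\rho=(1+t/L)^{-k}d\nu$. This proves the formula.

If $f(z)/f(s)$ is bounded for $s<z$, the supremum is finite by (a). For the converse, put $a=f(z)/f(s)$ and $x=s/z$. Then
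$$1+\frac{\big(zf(z)-sf(s)\big)^2}{(z^2-s^2)f(s)^2}=1+\frac{(a-x)^2}{1-x^2}=a^2+\frac{(1-ax)^2}{1-x^2}\ge a^2 .$$

**(c)** Part (a) gives $C^2\le1+\kappa^{2\beta}$. For the reverse bound, scale so that $L=1$, assume $\kappa\ge2$, and take $\lambda=\kappa^{-2}$ and $\theta=\frac12$ in (5).

The numerator of $\Gamma$ is at least $a_k=\int t(1+t)^{-k-2}d\nu>0$. The denominator is at most $g(\lambda)=\kappa^{1-\beta}$. The prefactor in (5) is at least $\kappa^2/8$. Hence $C\ge a_k\kappa^\beta/\sqrt8$. ∎

## 6. Ordinary matrix functions

Both theorems carry over to the usual Lanczos and rational Arnoldi approximations. Let $H$ be real symmetric, and let $q$ have no zero in its spectral interval. Define $\mathcal Q$ and $Q$ with $H$ in place of $M$. Let $\theta_j$ be the eigenvalues of $Q^THQ$, and put $x_k=Q\,g(Q^THQ)\,Q^Tb$.

**Theorem 6.**

**(a)** Let $g$ be arbitrary; $H$ may be indefinite. Let $K$ be a subset of the spectral interval containing the spectrum, and let $d$ of the $\theta_j$ lie outside $K$. Then
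$$\|g(H)b-x_k\|\le c_d\|b\|\max_j\ \inf_{p\in\Pi_{k-1}}\ \sup_{K\cup\{\theta_j\}}|g-p/q| .$$

**(b)** Assume the hypotheses of Theorem 3, and that $\nu(\{0\})=0$. Let $C_0$ be the least constant such that
$$\|g(H)b-x_k\|\le C_0\min_{x\in\mathcal Q}\|g(H)b-x\|$$
for all $b$ and all $H$ with spectrum in $[\ell,L]$. With $d\rho_0=|q(-t)|(\ell+t)^{-k}d\nu$,
$$C_0^2=1+\max_{\ell\le\theta\le\lambda\le L}(\theta-\ell)(\lambda-\theta)\left(\int\frac{d\rho_0}{(\lambda+t)(\theta+t)}\bigg/\int\frac{d\rho_0}{\lambda+t}\right)^2 .$$

*Proof.* (a) Repeat the proof of (3), taking $u_i=v_i$ to be the eigenvectors of $H$, with eigenvalues $\lambda_i$, and $\hat u_j=\hat v_j$ to be the Ritz vectors. Now
$$W_{ij}=\frac{\chi(\lambda_i)\,v_i^Tb}{q(\lambda_i)}\cdot\frac{\xi_j}{\lambda_i-\theta_j},$$
which has the sign pattern used in Lemma 5. Nothing else changes.

(b) The two squared errors are given by (9) without the factor $x$. Substitute $y=1/x$. Put $\varphi^\sharp(y)=y^{k-1}\varphi(1/y)$, and define $p^\sharp$ likewise. Let $\omega^\sharp$ be the image of $x^{2k-1}d\omega$. Then
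$$\int(\varphi-p)^2d\omega=\int y\,(\varphi^\sharp-p^\sharp)^2d\omega^\sharp,\qquad\int\chi p\,d\omega=\int y^k\chi(1/y)\,p^\sharp\,d\omega^\sharp .$$
So the problem becomes (9) on $[1/L,1/\ell]$, with interpolation nodes $1/\theta_j$. Moreover,
$$\varphi^\sharp[y_0,\dots,y_k]=(-1)^kx_0\cdots x_k\,\varphi[x_0,\dots,x_k].$$
Thus $\pm\varphi^\sharp$ satisfies (14), with $\tau$ replaced by the image of $t^{-k-1}d\tau$ under $t\mapsto1/t$. Apply (5) with $L,\lambda,\theta,t$ replaced by $1/\ell,1/\lambda,1/\theta,1/t$. This gives the stated formula. ∎

## 7. Two restrictions that cannot be removed

The extra point in Theorem 1 and the sign condition in Theorem 3 are both needed, even for the polar factor. Take
$$f\equiv1,\qquad A=\operatorname{diag}(3,2,1),\qquad b=(1,1,1)^T,\qquad k=2,\qquad q(x)=x+1 .$$
The function
$$R(z)=\frac{z(z^2+11)}{6(z^2+1)}=1+\frac{(z-1)(z-2)(z-3)}{6(z^2+1)}$$
belongs to $\mathcal R$ and equals 1 on $\Sigma$. Thus $\mathrm{opt}=E(\Sigma)=0$.

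By (10), $1<\eta_1<2<\eta_2<3$, so $R(\eta_j)\ne1$. The method uses the element of $\mathcal R$ that equals 1 at $\eta_1$ and $\eta_2$, and this element is therefore not $R$. Two distinct elements of $\mathcal R$ cannot agree at three positive points, so $\mathrm{err}>0$. In this example no finite multiple of $E(\Sigma)$ or of $\mathrm{opt}$ bounds the error.
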